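\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Electroweak Symmetry Breaking by a Fourth Generation without the Rainbow Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated Schwinger-Dyson equations suggest that a fourth generation coupled to a massless Higgs doublet breaks the electroweak symmetry once its Yukawa coupling $\alpha$ exceeds $\pi/2$. We prove symmetry breaking in the untruncated Higgs-Yukawa theory with a lattice cutoff. The Higgs vacuum expectation value and the fermion condensate are both nonzero whenever $\lambda+m^2/2\le 1.8\,\alpha/(1+5\alpha)$, where $\lambda>0$ and $m^2\ge0$ are the bare quartic coupling and mass squared of the doublet. For a massless doublet with $\lambda=0.13$, every $\alpha\ge0.12$ suffices. In the weak-coupling limit we determine both order parameters exactly. For a massless doublet they set in at $\alpha_c=3\lambda/8\pi$.
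\end{abstract}

\maketitle

\section{Introduction}

The Higgs boson has been found, but the origin of its vacuum expectation value (VEV) has not. The Standard Model supplies the VEV through a negative mass squared. Can a theory whose classical potential has a single symmetric minimum break the symmetry on its own? If the agent is a Yukawa interaction, how strong must it be? And can the answer be established without discarding most of the diagrams?

Fermion condensation has long been a candidate mechanism, from the Nambu--Jona-Lasinio (NJL) model \cite{NJL} to top condensation \cite{top}. Hung and Xiong \cite{HX} proposed a version which needs no new force. A degenerate fourth generation couples with strength $g_4$ to a fundamental doublet that is massless at tree level. From the Schwinger-Dyson (SD) equation in the quenched rainbow approximation, they concluded that condensates form, and induce a Higgs VEV, when $\alpha\equiv g_4^2/4\pi>\pi/2$. Later refinements of that equation raised the critical $\alpha$ by as much as two orders of magnitude \cite{MHK,Li}.

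Here we study the full functional integral. The cutoff is a lattice which preserves the global $SU(2)_L\times SU(2)_R$ symmetry and carries the light fermions of exactly one generation. We denote the Higgs VEV by $v$ and the magnitude of the fermion condensate by $c$, both in lattice units.

We proceed in four steps. We first review earlier determinations of the critical coupling. We then bound the partition function from both sides and prove that $v>0$ whenever
\be\label{main}
\lambda+\frac{m^2}{2}\le\frac{1.8\,\alpha}{1+5\alpha}\,,\qquad \lambda>0,\quad m^2\ge0 .
\ee
No expansion is involved, and $\alpha$ may be arbitrarily large or small. Next we let the couplings tend to zero at fixed ratios and sharpen the two bounds until they meet. For $m=0$ this gives
\be\label{main2}
v^2\to 6I\,\max\Big(\frac{\alpha}{\alpha_c}-1,\,0\Big),\qquad \alpha_c=\frac{3\lambda}{8\pi},\qquad I=0.1549\ldots
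\ee
Finally, an exact SD equation shows that $c>0$ throughout the region (\ref{main}), and fixes $c$ in the limit (\ref{main2}).

\section{Critical couplings with a fourth generation}

The result of \cite{HX} corresponds to $g_4\approx4.4$. It keeps one-scalar exchange and omits wave-function renormalization, vertex corrections and closed fermion loops. Mimura, Hou and Kohyama \cite{MHK}, following \cite{Hou}, disputed the sign of one exchange term and included the fermion wave function. They found numerically $g_4\approx46$ for a massless doublet, and $g_4\approx12$ for Goldstone exchange alone. They also stressed that fermion loops must shift the scalar mass. Li \cite{Li} coupled the rainbow equation to a condensate-induced scalar mass. With a common coupling for quarks and leptons and a fitted ansatz, he obtained $g_4\approx8.0$. In none of these calculations are the omitted diagrams controlled.

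On the lattice, symmetry breaking generated by a Yukawa coupling has been seen in simulations \cite{Bock} and in large-$N$ calculations \cite{GJ}. Its perturbative origin is familiar: fermion loops lower the scalar mass squared and scalar loops raise it. The value of $\alpha_c$ in (\ref{main2}) is the lattice form of Veltman's one-loop balance between the two \cite{Veltman}. Our contribution is the proof that the full theory behaves in this way.

The closest theorems concern other models. Salmhofer and Seiler \cite{SS} proved chiral symmetry breaking for staggered fermions at infinite gauge coupling. Goto and Koma \cite{GK} proved chiral and flavor symmetry breaking in Hamiltonian NJL models at strong coupling. Fabbri and Goller \cite{FG} recently proved the breaking of a discrete chiral symmetry in two-dimensional Gross-Neveu models with sufficiently many flavors. Like them, we compare the exact scalar measure with an effective potential. The present problem has a propagating scalar, a non-abelian symmetry in four dimensions, and neither a large coupling nor a large number of flavors to rely on. We know of no earlier proof of symmetry breaking for it.

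Our basic tools are standard. They are fermionic reflection positivity \cite{OS}, and the Gaussian domination and repeated reflections of Fr\"ohlich, Simon, Spencer, Israel and Lieb \cite{FSS,FILS}. We derive the versions that we need.

\section{The reflection-positivity approach to symmetry breaking in the Higgs-Yukawa system}

The model is defined by three assumptions.

1) The doublet has no VEV at tree level. Its potential is $m^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2$ with $m^2\ge0$ and $\lambda>0$. The scenario of \cite{HX}, where the quartic coupling is taken to vanish at the cutoff, corresponds to $m=0$ and small $\lambda$.

2) Gauge interactions and the three light generations are neglected, as in \cite{HX}.

3) The new quarks and leptons share one Yukawa coupling, as in \cite{Li}. Each of the four doublets thus has an interaction of the form $-g_4(\bar q_L\Phi\,b'_R+\bar q_L\widetilde\Phi\,t'_R)+h.c.$

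We use real components $\phi\in\mathbb R^4$ with $\Phi^\dagger\Phi=|\phi|^2/2$, and put $g=g_4/\sqrt2$, so that $g^2=2\pi\alpha$. Space-time is a periodic lattice of unit spacing with $V=L^4$ sites, where $L\ge4$ is a power of two. Each site carries a Grassmann isodoublet $\chi_x,\bar\chi_x$. The action is
\begin{align}
\mathcal S&=\mathcal S_{\rm kin}+\sum_x\big(U(\phi_x)+g\,\bar\chi_xY_x(\phi)\chi_x\big),
&\mathcal S_{\rm kin}&=\tfrac12\|\nabla\phi\|^2+\bar\chi D\chi,\label{action}\\
U(\phi)&=\tfrac12m^2|\phi|^2+\tfrac14\lambda|\phi|^4,
&Y_x(\phi)&=\phi^0_x+i\sigma_x\,\vec\tau\cdot\vec\phi_x .\nonumber
\end{align}
Here $\sigma_x=(-1)^{x_1+\dots+x_4}$, and $D$ is the staggered operator,
\[
D_{x,x+\hat\mu}=-D_{x+\hat\mu,x}=\tfrac12\eta_\mu(x),\qquad \eta_\mu(x)=(-1)^{x_1+\dots+x_{\mu-1}} .
\]
An extra minus sign on the links from $x_\mu=0$ to $x_\mu=1$ makes the fermions antiperiodic. The action is invariant under $SU(2)_L\times SU(2)_R$. One factor rotates $\chi$ on odd sites and $\bar\chi$ on even sites, the other does the reverse, and $\phi$ transforms as an $SO(4)$ vector.

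For slowly varying fields, $\chi$ describes four Dirac doublets \cite{MM}. Their couplings are $g\bar\psi(\phi^0\pm i\gamma_5\vec\tau\cdot\vec\phi)\psi$, with each sign occurring twice. In the absence of gauge fields, charge conjugation combined with $i\tau_2$ turns one sign into the other. The four doublets can therefore be identified with three colors of $(t',b')$ and the lepton doublet $(N,E)$, and no doubler is left over. Using staggered species as physical flavors is an established device \cite{BFSV}.

The fermion integral gives $\Delta(\phi)=\det(D+gY)$. The matrix $D+gY$ commutes with $i\tau_2$ times complex conjugation, an antilinear map of square $-1$. Its nonreal eigenvalues come in conjugate pairs and its real ones have even multiplicity, so $\Delta\ge0$.

Let $[\,\cdot\,]$ denote the average over sites, and set
\[
u=[\phi],\qquad \xi_x=\phi_x-u,\qquad \rho=[|\phi|^2]=|u|^2+[|\xi|^2].
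\]
Let $\gamma$ be the normalized Gaussian measure $\propto e^{-\|\nabla\xi\|^2/2}$ on fields of zero average. We normalize the partition function as
\be\label{Z}
Z=\int d^4u\int\gamma(d\xi)\;e^{-\sum_xU(\phi_x)}\Delta(\phi).
\ee
The fermion bilinear with the quantum numbers of $\phi$ is
\[
O=\big([\bar\chi\chi],\,[i\sigma\bar\chi\vec\tau\chi]\big).
\]
Its first component is the lattice form of $\bar t't'+\bar b'b'+\bar NN+\bar EE$. As usual, symmetry breaking means long-range order. We let $(v^2,c^2)$ be any limit point of $(\langle|u|^2\rangle,\langle O\cdot O\rangle)$ as $L\to\infty$. All our statements hold for every limit point.

Put $\hat k^2=4\sum_\mu\sin^2(k_\mu/2)$ and $s(p)=\sum_\mu\sin^2p_\mu$. These are the eigenvalues of $-\nabla^2$ and $-D^2$. With $\int_p$ the average over the Brillouin zone, define
\be
I=\int_k\frac1{\hat k^2}=0.1549\ldots,\qquad F(t)=\int_p\ln(s(p)+t),\qquad J(t)=F'(t).
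\ee
The substitution $k=2p$ and Jensen's inequality give
\be\label{J}
J(0)=4I,\qquad J(t)\ge\frac1{2+t}.
\ee
A label $L$ denotes the corresponding finite sum, over $k\ne0$ or over antiperiodic $p$. The singularities are integrable in four dimensions, and these sums converge to the integrals. For $F_L$ the convergence is uniform on $t\ge0$. We write $G^L$ for the covariance of one component under $\gamma$, and $G$ for its infinite-volume limit, so that $G_{xx}=I$.

Our first task is to establish reflection positivity. Let $\theta$ send $x_1\to1-x_1$, and let $\Omega_+$ be the half $1\le x_1\le L/2$. Let $\Theta$ be the antilinear map which reverses the order of Grassmann factors and sends
\[
\phi_x\to\phi_{\theta x},\qquad \chi_x\to\bar\chi_{\theta x},\qquad \bar\chi_x\to\chi_{\theta x}.
\]
The reflection reverses direction 1 and flips $\eta_2,\eta_3,\eta_4$, so $D_{\theta y,\theta x}=D_{xy}$ within each half. Hence $\mathcal S_{\rm kin}=\mathcal S_++\Theta\mathcal S_++\mathcal S_\times$, where $\mathcal S_+$ lives on $\Omega_+$ and
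\be
\mathcal S_\times=\frac12\sum_{x:\;x_1=1,\,L/2}\Big(|\phi_x-\phi_{\theta x}|^2-(\Theta\chi_x)\chi_x-(\Theta\bar\chi_x)\bar\chi_x\Big).
\ee
The fermion terms have the same sign on both faces because of antiperiodicity.

Write each scalar factor of $e^{-\mathcal S_\times}$ as a Gaussian average over $q$ of $\Theta(e^{iq\cdot\phi_x})\,e^{iq\cdot\phi_x}$, and expand the Grassmann factor. Then $e^{-\mathcal S_\times}$ is a superposition, with positive weights, of terms $(\Theta A)A$ with $A$ supported on $\Omega_+$. The integral of any $(\Theta A)A$ is the squared modulus of the integral of $A$ over the fields in $\Omega_+$. Therefore $\int e^{-\mathcal S_{\rm kin}}(\Theta A)A\ge0$ for even $A$, and the Cauchy-Schwarz inequality holds for this form.

In particular, let $\mathcal Z(f)=\int e^{-\mathcal S_{\rm kin}}\prod_xf_x$ for even single-site weights $f_x$. Then
\be\label{CS}
|\mathcal Z(f)|^2\le\mathcal Z(f^+)\,\mathcal Z(f^-),
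\ee
where $f^\pm$ keeps the weights of one half and places their $\Theta$ images in the other. The Yukawa term is compatible with this operation. Indeed $\Theta$ replaces the matrix $Y$ by its adjoint, and $\sigma_{\theta x}=-\sigma_x$, so
\be
\Theta\big(\bar\chi_xY_x\chi_x\big)=\bar\chi_{\theta x}Y_{\theta x}\chi_{\theta x}.
\ee

Inequality (\ref{CS}) holds for every plane bisecting links. The link signs of $D$ multiply to $-1$ around each plaquette and along each straight line winding the torus. These products are unchanged by translations and by permutations of the axes. They determine the link signs up to a redefinition $(\chi_x,\bar\chi_x)\to\pm(\chi_x,\bar\chi_x)$, which leaves every $f_x$ unchanged.

Next we bound the fluctuation $\xi$. Let $\mathcal Z_h$ be the partition function with $\phi_x$ replaced by $\phi_x-h_x$ in the single-site terms of (\ref{action}). Equivalently, the scalar kinetic term becomes $\frac12\|\nabla(\phi+h)\|^2$. Thus $\mathcal Z_h$ is positive, depends only on $\nabla h$, and vanishes as $\|\nabla h\|\to\infty$.

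Among its maximizers, choose one with the fewest links on which $\nabla h\neq0$. If there is such a link, apply (\ref{CS}) to the plane through it. Both reflected configurations are again maximizers, and one of them has fewer such links. This is a contradiction, so $\mathcal Z_h\le\mathcal Z_0$. Taking $h=-G^Lj$ gives Gaussian domination,
\be\label{GD}
\big\langle e^{(j,\xi)}\big\rangle\le e^{(j,G^Lj)/2}.
\ee

We use (\ref{GD}) in two ways. We expand it to second order in $j$. We also take $j$ supported at one site and average it with a Gaussian weight of variance $1/(2I_L)$ per component. With $\hat\xi$ the unitary Fourier transform, the results are
\be\label{IR}
\langle|\hat\xi(k)|^2\rangle\le\frac4{\hat k^2},\qquad
\big\langle e^{|\xi_x|^2/4I_L}\big\rangle\le4,\qquad
\langle|\xi_x|^4\rangle\le36I_L^2 .
\ee
The third bound follows from the second by $z^2\le4e^{z-2}$ for $z\ge0$. Summing the first over $k$ gives
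\be\label{sum}
\langle\rho\rangle-4I_L\le\langle|u|^2\rangle\le\langle\rho\rangle .
\ee
The symmetry is therefore broken if the fermions push $\langle\rho\rangle$ above $4I$. We locate $\rho$ by bounding $\Delta$ from above and $Z$ from below.

For the upper bound, note that $\Delta^2=\det M$ with
\[
M=(D+gY)^\dagger(D+gY)=-D^2+g^2|\phi|^2+g(Y^\dagger D-DY).
\]
Let $M_0=-D^2+t$. Concavity of the logarithm gives $\ln\det M\le\ln\det M_0+\Tr M_0^{-1}(M-M_0)$. The matrix $M_0^{-1}$ preserves the parity of a site and has constant diagonal $J_L(t)$. The last term of $M$ changes the parity, so the trace equals $2VJ_L(t)(g^2\rho-t)$. Choosing $t=g^2\rho$ gives $\Delta\le e^{VF_L(g^2\rho)}$. Since $[|\phi|^4]\ge\rho^2$, every configuration obeys
\be\label{upper}
e^{-\sum_xU}\Delta\le e^{-VW_L(\rho)},\qquad W(\rho)=\tfrac12m^2\rho+\tfrac14\lambda\rho^2-F(g^2\rho).
\ee
The function $W$ is convex, with $W''\ge\lambda/2$.

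A direct lower bound on $Z$ would require control of the small eigenvalues of $D+gY$. Reflections let us avoid this. Fix $r>0$ and $\kappa>0$, and put
\[
e_0=(1,0,0,0),\qquad \zeta=\phi-\sqrt r\,e_0,\qquad \mu=g\sqrt r .
\]
For a box $B$, let $Z_B$ be the partition function with the true single-site weights inside $B$ and the free weights $\exp(-\frac12\kappa^2|\zeta_x|^2-\mu\bar\chi_x\chi_x)$ outside. When $B$ lies in one half and adjoins the reflection plane, (\ref{CS}) reads $Z_B^2\le Z_{B\cup\theta B}\,Z_\emptyset$.

Start from a cube whose side $R$ is a power of two, and double it until it fills the torus. This yields
\be
\frac{Z}{Z_\emptyset}\ge\Big(\frac{Z_B}{Z_\emptyset}\Big)^{V/R^4},\qquad
Z_\emptyset=e^{VF_L(g^2r)}\Big(\frac{2\pi}{\kappa^2V}\Big)^2\prod_{k\neq0}\Big(1+\frac{\kappa^2}{\hat k^2}\Big)^{-2}.
\ee
The ratio $Z_B/Z_\emptyset$ is a free-field average. Its fermionic part is ${\det}_B(1+gSY(\zeta))$, where $S=(D+\mu)^{-1}$ is restricted to $B$. This determinant is nonnegative for the same reason as $\Delta$. We may therefore drop the factors $e^{\kappa^2|\zeta_x|^2/2}\ge1$. Letting $L\to\infty$ and then $\kappa\to0$, we obtain
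\be\label{lower}
\liminf_{L\to\infty}\frac{\ln Z}{V}\ge F(g^2r)+\frac1{R^4}\ln\mathbb E\Big\{e^{-\sum_{x\in B}U(\sqrt r e_0+\zeta_x)}\,{\det}_B\big(1+gSY(\zeta)\big)\Big\},
\ee
where $\mathbb E$ averages over the centered Gaussian field $\zeta$ with covariance $G$.

For now take $R=1$. Then $S_{xx}=\mu J(\mu^2)$, and the determinant is $|e_0+gS_{xx}\zeta_x|^2$. The function $\ln|z|$ is subharmonic on $\mathbb R^4$ and $\zeta_x$ is isotropic, so the logarithm of this determinant has nonnegative mean. Also
\[
\mathbb E|\sqrt re_0+\zeta_x|^2=r+4I,\qquad \mathbb E|\sqrt re_0+\zeta_x|^4=r^2+12Ir+24I^2 .
\]
Jensen's inequality now gives
\be\label{lower1}
\liminf_{L\to\infty}\frac{\ln Z}{V}\ge-W(r)-\delta(r),\qquad \delta(r)=2m^2I+3\lambda Ir+6\lambda I^2 .
\ee

To combine the two bounds, fix $\epsilon>0$ and consider the configurations with $W(\rho)>W(r)+\delta(r)+\epsilon$. By (\ref{Z}), (\ref{upper}) and (\ref{lower1}), their contribution to $\langle\rho^n\rangle$ is at most
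\[
e^{-\epsilon V+o(V)}\int d^4u\,\sup_{\rho\ge|u|^2}\rho^ne^{-W(\rho)}\longrightarrow0 .
\]
Hence, for every $r>0$, the distribution of $\rho$ concentrates, with all its moments, on the interval where
\be\label{interval}
W(\rho)\le W(r)+\delta(r).
\ee
Convexity of $W$ and (\ref{sum}) then give a criterion valid at all couplings:
\be\label{criterion}
W(\rho_0)>W(r)+\delta(r)\ \text{ for some } r>\rho_0\ge4I\quad\Longrightarrow\quad v^2>\rho_0-4I .
\ee

Take $\rho_0=6I$ and $r=14I$. The hypothesis becomes
\[
F(14Ig^2)-F(6Ig^2)>88\lambda I^2+6m^2I .
\]
By (\ref{J}) and the convexity of $1/(2+t)$, the left side is at least $4Ig^2/(1+5Ig^2)$. It is therefore enough that
\be\label{explicit}
22I\lambda+\frac32m^2<\frac{2\pi\alpha}{1+10\pi I\alpha}.
\ee
Since $I<0.155$, the left side of (\ref{explicit}) is below $3.41(\lambda+m^2/2)$, and $10\pi I<5$. As $3.41\times1.8<2\pi$, we have proved our first result:
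\be\label{result1}
\lambda+\frac{m^2}2\le\frac{1.8\,\alpha}{1+5\alpha}\quad\Longrightarrow\quad v^2>2I .
\ee

For a massless doublet with $\lambda\le0.3$, this covers the whole range $\alpha\ge\pi/2$ proposed in \cite{HX}. For $\lambda=0.13$, the size of the Standard Model quartic coupling, it covers all $\alpha\ge0.12$, or $g_4\ge1.23$. Moreover, {\em every} $\alpha>0$ breaks the symmetry when $m=0$ and $\lambda$ is small enough. There is thus no positive critical coupling independent of $\lambda$. The term responsible is $-F$ in (\ref{upper}). It is the closed fermion loop, which the quenched equation omits.

The bounds also fix the size of the VEV. For $m=0$, the minimum $\rho_*$ of $W$ is the unique solution of the gap equation $\lambda\rho_*=2g^2J(g^2\rho_*)$. Putting $r=\rho_*$ in (\ref{interval}), and using $W''\ge\lambda/2$ and (\ref{sum}), we find
\be
|v^2-\rho_*|\le4I+\sqrt{12I\rho_*+24I^2}.
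\ee
As $\lambda\to0$ at any fixed $\alpha>0$, we have $\rho_*\to\infty$ and so $v^2/\rho_*\to1$.

The breaking is due to the fermions, because $v=0$ when $\alpha=0$. To see this, use the inequality
\[
\big|\tfrac34\phi+\tfrac14\phi'\big|^4\le\tfrac34|\phi|^4+\tfrac14|\phi'|^4-\big(\tfrac3{16}\big)^2|\phi-\phi'|^4
\]
for configurations with averages $u$ and $-u$. The other scalar terms are convex, and the probability density $P(u)$ is even. The Pr\'ekopa-Leindler inequality \cite{PL} then gives $P(u)\le P(u/2)\,e^{-9\lambda V|u|^4/64}$, which forces $\langle|u|^2\rangle\to0$.

\section*{The critical line}

Condition (\ref{result1}) is sufficient but not sharp. To find where the VEV sets in, we put
\be
g^2=a\lambda,\qquad m^2=b\lambda,
\ee
with $a>0$ and $b\ge0$ fixed, and let $\lambda\to0$. The limit $L\to\infty$ is always taken first, so the massless fields prevent a simple appeal to perturbation theory. Below, $C$ denotes constants that depend only on $a$ and $b$.

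Let $\Pi_{xy}=(D^{-1})_{xy}^2$, with the isospin index omitted. This kernel is nonnegative and depends only on $x-y$. Its row sum is $J_L(0)$ in finite volume and $4I$ in infinite volume. Define
\be
Q(\phi)=\frac1V\sum_{x,y}\Pi^L_{xy}\,\phi_x\cdot\phi_y,\qquad X=4\sum_y\Pi_{0y}G_{0y},
\ee
\be\label{w}
w(r)=\tfrac12b\,(r+4I)+\tfrac14\big(r^2+12Ir+24I^2\big)-a\,(4Ir+X).
\ee
The constant $X$ is the contribution of one-scalar exchange. On $r\ge0$, the minimum of $w$ lies at $r_*$, where
\be\label{rstar}
r_*=\max(8Ia-6I-b,\,0),\qquad w(r)-w(r_*)\ge\tfrac14(r-r_*)^2 .
\ee

We first sharpen the lower bound by keeping $R$ general in (\ref{lower}). At fixed $R$, the determinant there is a polynomial in $g\zeta$ with bounded coefficients:
\[
{\det}_B(1+gSY)=1+g\Tr SY+\tfrac12g^2\big((\Tr SY)^2-\Tr(SY)^2\big)+\dots
\]
The term $\Tr SY=2S_{xx}\sum_{x\in B}\zeta^0_x$ is of order $g$ and has zero mean. As $\mu\to0$, dominated convergence gives $S_{xy}\to(D^{-1})_{xy}$. This limit is antisymmetric and connects only sites of opposite parity, for which ${\rm tr}\,Y_xY_y=2\zeta_x\cdot\zeta_y$.

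Since $U\ge0$, the exponential in (\ref{lower}) can be expanded with an error $O(\lambda^2)$. The expectation there is therefore
\[
1-R^4\,\mathbb EU+4g^2\sum_{x,y\in B}\Pi_{xy}G_{xy}+o(\lambda).
\]
Also $F(g^2r)=F(0)+4Ig^2r+o(\lambda)$. We let $\lambda\to0$, then $R\to\infty$, and then $r\to r_*$. The result is
\be\label{lower2}
\liminf_{L\to\infty}\frac{\ln Z}V\ge F(0)-\lambda\,w(r_*)-o(\lambda).
\ee

Next we sharpen the upper bound on the determinant. Let $z_j$ be the eigenvalues of $T=gD^{-1}Y$, so that $\Delta=e^{VF_L(0)}\prod_j|1+z_j|$. The trace computation just made gives $\Tr T=0$ and $-\frac12\Tr T^2=g^2VQ(\phi)$. For all complex $z$,
\[
\ln|1+z|\le{\rm Re}\big(z-\tfrac12z^2\big)+C\psi(|z|),\qquad \psi(t)=\frac{t^3}{1+t}.
\]
This is Taylor's theorem for $|z|\le\frac12$, and it follows from $\ln|1+z|\le|z|$ otherwise. The function $\psi$ is increasing and convex, and so
\[
\psi(t_1+t_2)\le\tfrac12\psi(2t_1)+\tfrac12\psi(2t_2)\le4t_1^3+2t_2^2 .
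\]

Split $T=T_1+T_2$ by projecting from the left onto $-D^2\ge\omega$ and $-D^2<\omega$. By the inequalities of Weyl and Ky Fan \cite{Bhatia}, the numbers $|z_j|$ are weakly majorized by the sums of the ordered singular values of $T_1$ and $T_2$. In terms of Schatten norms, this gives $\sum_j\psi(|z_j|)\le4\|T_1\|_3^3+2\|T_2\|_2^2$. Since $Y_xY_x^\dagger=|\phi_x|^2$, for large $L$ we have
\[
\|T_1\|_3^3\le2g^3\omega^{-3/2}V[|\phi|^3],\qquad
\|T_2\|_2^2=2g^2\rho\sum_{s(p)<\omega}\frac1{s(p)}\le Cg^2\omega V\rho .
\]
With $\omega=g^{2/5}$, every configuration therefore obeys
\be\label{upper2}
\frac{\ln\Delta}V\le F_L(0)+g^2Q(\phi)+Cg^{12/5}\big[|\phi|^2+|\phi|^3\big].
\ee

To average this we need moment bounds that are uniform in $\lambda$. Put $r=1$ in (\ref{interval}) and use $F(0)\le F(t)\le F(0)+4It$. This confines $\rho$ to $\rho^2/4-4Ia\rho\le C$. Together with $|u|^2\le\rho$ and (\ref{IR}), it bounds each moment of $\phi_x$ independently of $\lambda$.

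We now show that $\xi$ is close to a free field. Let $H_0$ be the entropy of the distribution of $u$. It is bounded above because $\langle|u|^2\rangle$ is. Let $H\ge0$ be the relative entropy, with respect to $\gamma$, of the law of $\xi$ given $u$, averaged over $u$. Averaging the logarithm of the density in (\ref{Z}) gives the identity
\be\label{gibbs}
\ln Z=\Big\langle\ln\Delta-\sum_xU\Big\rangle+H_0-H .
\ee
By (\ref{upper}), the first term is at most $V(F(0)+C\lambda)$. By (\ref{lower1}), the left side is at least $V(F(0)-C\lambda)$. Hence $H\le C\lambda V$.

Talagrand's inequality \cite{Tal} states that a probability measure on Euclidean space can be coupled to the standard Gaussian so that the mean squared distance is at most twice the relative entropy. We apply it at each $u$, in the norm $\|\nabla\xi\|$. This produces a field $\xi'$ with law $\gamma$, {\em independent} of $u$, such that $\langle\|\nabla(\xi-\xi')\|^2\rangle\le2H$.

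We use this bound for the modes with $\hat k^2\ge\omega$, and (\ref{IR}) for the others:
\be\label{close}
\big\langle[|\xi-\xi'|^2]\big\rangle\le\frac{2H}{V\omega}+\frac{16}V\sum_{0<\hat k^2<\omega}\frac1{\hat k^2}\le C\Big(\frac\lambda\omega+\omega\Big).
\ee
For $\omega=\sqrt\lambda$, the right side is $O(\sqrt\lambda)$.

Let $\phi'=u+\xi'$. By (\ref{close}), the Cauchy-Schwarz inequality and the moment bounds, replacing $\phi$ by $\phi'$ changes $\langle[U]\rangle/\lambda$ by $O(\lambda^{1/4})$. The same holds for $\langle Q\rangle$, because $\Pi^L$ has operator norm $J_L(0)$.

For $\phi'$, the average over $\xi'$ is Gaussian. In particular,
\[
\langle Q(\phi')\rangle=J_L(0)\langle|u|^2\rangle+4\sum_y\Pi^L_{0y}G^L_{0y}.
\]
The last term tends to $X$. Indeed $\Pi^L\ge0$ converges pointwise together with its row sum, while $G^L$ is bounded and converges pointwise. Thus (\ref{upper2}) and (\ref{gibbs}) give, for large $L$,
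\be
\frac{\ln Z}V\le F(0)-\lambda\big\langle w(|u|^2)\big\rangle+o(\lambda).
\ee
Comparing this with (\ref{lower2}) and using (\ref{rstar}), we reach our second result:
\be\label{result2}
\lim_{\lambda\to0}\ \limsup_{L\to\infty}\ \big\langle(|u|^2-r_*)^2\big\rangle=0 .
\ee
In the original couplings,
\be\label{critical}
v^2\to\Big(6I+\frac{m^2}\lambda\Big)\max\Big(\frac\alpha{\alpha_c}-1,\,0\Big),\qquad
\alpha_c=\frac{3\lambda}{8\pi}+\frac{m^2}{16\pi I}.
\ee

This result bears on the mechanism and on fine tuning.

\begin{itemize}
\item The exchange term $X$ is independent of the VEV and drops out of $\alpha_c$. At weak coupling, the threshold is set by the competition between the fermion loop and the scalar self-interaction.
\item In lattice units, $v$ measures the ratio of the electroweak scale $\Lambda_{EW}$ to the cutoff $\Lambda$. For $m=0$ and $\alpha>\alpha_c$, the limit (\ref{critical}) reads $\alpha/\alpha_c=1+v^2/(6I)$. The estimate $\alpha/\alpha_c-1\sim(\Lambda_{EW}/\Lambda)^2$ of \cite{HX} therefore holds in this limit, with a definite coefficient and a different $\alpha_c$.
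\end{itemize}

\section*{The Higgs sector and the condensate}

In \cite{HX} the condensate is related to the Higgs VEV through an effective operator. In the full theory the relation is an exact SD equation. The kinetic terms do not depend on $u$, so
\be
\frac{\partial\mathcal S}{\partial u}=V(K+gO),\qquad K=m^2u+\lambda\big[|\phi|^2\phi\big].
\ee
Integration by parts in $u$ gives
\[
\langle O\cdot(K+gO)\rangle=0,\qquad \langle K\cdot(K+gO)\rangle=\frac{4m^2+6\lambda\langle\rho\rangle}V .
\]
Eliminating $\langle K\cdot O\rangle$, we obtain
\be\label{SD}
g^2\langle O\cdot O\rangle=\langle|K|^2\rangle-\frac{4m^2+6\lambda\langle\rho\rangle}V .
\ee

To bound $K$ from below, use $[\xi]=0$ and complete a square in $u\cdot\xi$:
\begin{align*}
\big[|\phi|^2\phi\big]\cdot u&=|u|^4+\big[\,2(u\cdot\xi)^2+|u|^2|\xi|^2+|\xi|^2\,u\cdot\xi\,\big]\\
&\ge|u|^4+\big[\,3(u\cdot\xi)^2+|\xi|^2\,u\cdot\xi\,\big]\ \ge\ |u|^4-\tfrac1{12}\big[|\xi|^4\big].
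\end{align*}
We have $\langle K\cdot u\rangle^2\le\langle|K|^2\rangle\langle|u|^2\rangle$ and $\langle|u|^4\rangle\ge\langle|u|^2\rangle^2$. With (\ref{IR}) and (\ref{SD}), these give
\[
g\,c\,v\ge m^2v^2+\lambda(v^4-3I^2).
\]
Throughout the region (\ref{main}) we have $v^2>2I$, and therefore
\be\label{result3}
g\,c\ge m^2v+\tfrac14\lambda v^3>0 .
\ee
The composite doublet $O$ thus condenses together with the fundamental one.

The weak-coupling limit can again be evaluated exactly. By (\ref{close}), the difference $[|\phi|^2\phi]-[|\phi'|^2\phi']$ tends to zero in mean as $\lambda\to0$. The moment bounds extend this to mean square.

At fixed $u$, the Gaussian average of $[|\phi'|^2\phi']$ is $(|u|^2+6I_L)u$. Its variance vanishes as $L\to\infty$ by Wick's theorem, because
\[
\frac1V\sum_y(G^L_{0y})^2=\frac1{V^2}\sum_{k\ne0}\frac1{(\hat k^2)^2}\to0 .
\]
With (\ref{result2}) and (\ref{SD}), we find $g^2c^2/\lambda^2\to r_*(b+r_*+6I)^2=r_*(8Ia)^2$. Equivalently,
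\be
\frac cg\to8I\sqrt{r_*}\,.
\ee
In this limit the condensate and the VEV set in at the same coupling $\alpha_c$.

\section{Epilog}

We have proved that one degenerate generation breaks the global electroweak symmetry of a Higgs doublet which has no VEV at tree level. All fermion loops, vertex corrections and scalar self-interactions are included. The VEV and the condensate are both nonzero throughout the explicit region (\ref{main}). For a massless doublet with a small quartic coupling, this region contains the range $\alpha>\pi/2$ of \cite{HX} and extends far below it. In the weak-coupling limit both order parameters are known exactly, and the threshold is $\alpha_c=3\lambda/8\pi$.

These results concern bare parameters at a finite cutoff. Coefficients such as $3/8\pi$ belong to the action (\ref{action}), and ``massless'' means massless at tree level. A nonnegative mass counterterm is covered by the $m^2$ dependence of (\ref{main}) and (\ref{critical}). Below $\alpha_c$ we have shown that $v$ vanishes as $\lambda\to0$, but not that it vanishes identically at finite coupling. Some upper limit on $\lambda$ is to be expected even at large $\alpha$, since related lattice models have a symmetric phase at strong Yukawa coupling \cite{GJ,Butt}.

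We have not treated unequal Yukawa couplings, gauge fields, or the three-doublet spectrum proposed in \cite{HX}. Nor do our results alter the exclusion of a perturbative sequential fourth generation by Higgs data \cite{Eber}.

\end{document}
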